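# Root repulsion for matching polynomials: a quantitative Gallai lemma and the regularity of the matching measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ku and Chen proved that the matching polynomial of a connected vertex-transitive graph has simple roots. We prove that the roots repel: any two are at distance at least $\sqrt{2\lambda}/n$, where $n$ is the number of vertices and $\lambda$ is the Laplacian spectral gap. This is optimal up to a constant factor. For infinite vertex-transitive graphs, the matching measure was known to have no atoms. We prove that it is always Hölder continuous, and that it has a bounded density on every nonamenable Cayley graph. On $\mathbb Z^d$ it is Hölder continuous with exponent $d/(d+1)$, and its support is an interval. We deduce that Csikvári's convergence theorem for the perfect matching entropy holds without bipartiteness, and that connected vertex-transitive graphs of degree $D$ and even order $n$ have $((1+o_D(1))D/e)^{n/2}$ perfect matchings. The main tool is a new positive semidefinite kernel attached to an arbitrary graph.

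## 1. Introduction

All graphs are simple and have bounded degree. The matching polynomial of a graph $G$ on $n$ vertices is
$$\mu(G,z)=\sum_M(-1)^{|M|}z^{n-2|M|},$$
where $M$ runs over the matchings of $G$. Heilmann and Lieb [HL] proved that its roots $\theta_1,\dots,\theta_n$ are real, and that $|\theta_j|\le 2\sqrt{D-1}$ if the maximum degree is $D\ge2$. The *matching measure* $\rho_G$ is the uniform distribution on the roots [ACFK].

The matching measure is also defined for infinite vertex-transitive graphs, as the spectral measure of the tree of self-avoiding walks ([ACH]; see Section 2). For a lattice, it is the limiting distribution of the Lee–Yang zeros of the monomer–dimer model.

### Previous results

Following Godsil [G2], a vertex $u$ is *$\theta$-essential* if deleting $u$ lowers the multiplicity of the root $\theta$.

* Ku and Chen [KC] extended Gallai's lemma to all roots: if $G$ is connected and every vertex is $\theta$-essential, then $\theta$ is simple. Hence connected vertex-transitive graphs have simple roots. The proof gives no bound on the distance between roots, and general separation bounds for integer polynomials are at best exponentially small in $n$.
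* Abért, Csikvári and Hubai [ACH] deduced that $\rho_{\mathbb Z^d}$ has no atoms. They expected it to be absolutely continuous.
* Bencs and Mészáros [BM] extended the Ku–Chen theory to infinite graphs. They proved that $\rho_G$ has no atoms for every infinite connected vertex-transitive $G$.
* Csikvári [C] proved that $\rho_G([-t,t])\le 2t\sqrt{D-1}/D$ for *bipartite* vertex-transitive graphs of degree $D\ge2$. He deduced that the perfect matching entropy converges along locally convergent sequences of such graphs. His argument relies on a sign property that is specific to bipartite graphs and to the origin.

To my knowledge, these are the strongest previous results of their kind. We obtain quantitative bounds throughout the spectrum, without bipartiteness.

### New results

Let $G=(V,E)$ be finite and connected, with $n\ge2$. For positive weights $p=(p_u)_{u\in V}$, define
$$\gamma(p)=\min_{f\ \mathrm{nonconstant}}\ \frac{\sum_{\{u,v\}\in E}p_up_v(f(u)-f(v))^2}{\sum_{\{u,v\}\subseteq V}p_up_v(f(u)-f(v))^2}>0 .$$

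**Theorem 1 (quantitative Gallai lemma).** *Suppose that every vertex of $G$ is $\theta_i$-essential. Let $p_u>0$ be the residue of $\mu(G-u,z)/\mu(G,z)$ at $\theta_i$. Then $\theta_i$ is simple and*
$$\sum_{j\ne i}\frac1{(\theta_i-\theta_j)^2}\le\frac{n-1}{2\gamma(p)} .$$
*In particular, let $G$ be connected and vertex-transitive of degree $D$, with adjacency matrix $A$. Let $\lambda$ be the smallest positive eigenvalue of $DI-A$. Then for all $i\neq j$,*
$$|\theta_i-\theta_j|\ \ge\ \frac{\sqrt{2\lambda}}{n}\ \ge\ \frac{\sqrt2}{n\operatorname{diam}(G)} .\tag{1}$$

The first bound in (1) has the correct order for both the sparsest and the densest graphs. For the cycle, $\mu(C_n,2\cos t)=2\cos nt$, so the smallest gap is asymptotic to $2\pi^2/n^2$, while $\lambda\sim4\pi^2/n^2$. For $K_n$, the matching polynomial is the Hermite polynomial, whose smallest gap is asymptotic to $\pi/\sqrt n$, while $\lambda=n$. In both cases the smallest gap is $(\pi+o(1))\sqrt\lambda/n$. For vertex-transitive expanders of fixed degree, (1) shows that *every* gap is at least a constant times the average gap.

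An infinite connected $D$-regular graph is nonamenable if and only if its adjacency operator satisfies $\|A\|<D$ [LP, Chapter 6]. A vertex-transitive graph is *unimodular* if
$$\sum_vF(o,v)=\sum_vF(v,o)$$
for every vertex $o$ and every automorphism-invariant $F:V\times V\to[0,\infty)$. All Cayley graphs are unimodular [LP, Chapter 8].

**Theorem 2 (absolute continuity).** *Let $G$ be a connected, nonamenable, unimodular vertex-transitive graph of degree $D$. Then $\rho_G$ is absolutely continuous, and its density is at most*
$$\frac1{\pi\sqrt{D-\|A\|}} .$$

The constant $1/\pi$ is optimal. For the $D$-regular tree the bound equals $1/(\pi(\sqrt{D-1}-1))$, and the Kesten–McKay density at $0$ equals $\sqrt{D-1}/(\pi D)$. The ratio tends to $1$ as $D\to\infty$.

The next theorem applies to all connected vertex-transitive graphs. For real $r\ge0$, let $B(r)$ be the number of vertices within distance $r$ of a given vertex.

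**Theorem 3 (growth implies regularity).** *Let $G$ be a connected vertex-transitive graph, finite or infinite. Every compact interval $I$ of length $|I|>0$ satisfies*
$$\rho_G(I)\cdot B\!\left(\frac{\rho_G(I)}{2|I|}\right)\le\frac83 .\tag{2}$$
*Consequently:*

1. *If $G$ is infinite, then $\rho_G(I)\le\sqrt{16|I|/3}$.*
2. *If $B(r)\ge cr^d$ for some $c>0$ and all $r$, as for $\mathbb Z^d$, then $\rho_G(I)\le C|I|^{d/(d+1)}$.*
3. *If $G$ has exponential growth, then $\rho_G(I)\le C|I|\log(1/|I|)$ for $|I|\le1/2$.*

*The constants $C$ do not depend on $I$.*

The exponent $1/2$ in part 1 is optimal, because $\rho_{\mathbb Z}$ is the arcsine law.

Let $\operatorname{pm}(G)$ be the number of perfect matchings of $G$. Vertex-transitive graphs $G_k$ *converge locally* to a connected vertex-transitive graph $G$ if, for each $r$, the rooted $r$-balls of $G_k$ and $G$ are isomorphic for all large $k$.

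**Theorem 4 (perfect matchings).**

*(a) Let $G_k$ be finite connected vertex-transitive graphs of even order $n_k$, converging locally to $G$. Then*
$$\lim_{k\to\infty}\frac{\log\operatorname{pm}(G_k)}{n_k}=\int\log|t|\,d\rho_G(t).$$

*(b) As $D\to\infty$, uniformly over connected vertex-transitive graphs $G$ of degree $D$ and even order $n$,*
$$\operatorname{pm}(G)^{2/n}=(1+o(1))\,D/e .$$

Part (a) removes the bipartiteness assumption from Csikvári's theorem. In part (b) the new content is the lower bound. Lower bounds of this type were known for regular bipartite graphs [S], for graphs of degree at least $n/2$ [CK], and for strong spectral expanders [ENO].

**Theorem 5 (no gaps).** *For every $d\geq 1$, the support of $\rho_{\mathbb Z^d}$ is an interval.*

We do not settle whether $\rho_{\mathbb Z^d}$ is absolutely continuous for $d\ge2$. Theorems 3 and 5 show that its distribution function is a homeomorphism from an interval onto $[0,1]$, and is Hölder continuous with exponent $d/(d+1)$.

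### The method

For each $z$ in the upper half-plane, we attach a unit vector to every vertex of $G$. If many roots lie near $z$, then adjacent vertices receive nearly parallel vectors. On the other hand, an exact sum rule limits how many of the vectors can be nearly parallel. Connectivity, growth and expansion each turn these two facts into a bound on the number of roots near $z$.

We use two classical tools, Godsil's path tree [G1] and the Christoffel–Darboux identity of Heilmann and Lieb [HL]. Stieltjes transforms on the path tree are also the framework of [BM]. The new ingredient is Proposition 7.

## 2. Preliminaries

A *path* is a nonempty finite sequence of distinct vertices in which consecutive vertices are adjacent. Thus paths are oriented, and a single vertex is a path. Let $\mathcal P$ be the set of all paths, $\mathcal P(u)$ the set of paths starting at $u$, and $\mathcal P(u,v)$ the set of paths from $u$ to $v$.

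The *path tree* at $u$ has vertex set $\mathcal P(u)$, and each path is joined to its one-step extensions. Let $T_u$ be its adjacency operator, and let $e_u\in\ell^2(\mathcal P(u))$ be the indicator of the one-vertex path. Let $\nu_u$ be the spectral measure of $T_u$ at $e_u$.

For $z=\xi+i\eta$ with $\eta>0$, put
$$k_z(t)=-\operatorname{Im}\frac1{z-t}=\frac{\eta}{(\xi-t)^2+\eta^2},\qquad s_P=\big((z-T_u)^{-1}e_u\big)(P)\quad(P\in\mathcal P(u)).$$
For the one-vertex path $u$, this gives
$$s_u=\int\frac{d\nu_u(t)}{z-t},\qquad \beta_u:=-\operatorname{Im}s_u=\int k_z\,d\nu_u>0 .$$

Now let $G$ be finite. For $x\in\mathbb C^V$, define the multivariate matching polynomial
$$\mu(x)=\sum_M(-1)^{|M|}\prod_{v\text{ not covered by }M}x_v .$$
For a set or path $S$, let $\mu_S$ be the same polynomial for $G-S$, and let $g_S=\mu_S/\mu$. We have
$$\frac{\partial\mu}{\partial x_u}=\mu_u,\qquad \mu=x_u\mu_u-\sum_{v\sim u}\mu_{uv}.\tag{3}$$

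Let $P\in\mathcal P(u)$, and let $P^-$ be $P$ without its last vertex. Apply (3) to $G-P^-$ at that vertex, with $x=z\mathbf 1$. This gives
$$g_{P^-}=zg_P-\sum_{P'}g_{P'},$$
where $P'$ runs over the one-step extensions of $P$, and $g_\emptyset=1$. These equations say that the vector $g=(g_P)_{P\in\mathcal P(u)}$ solves $(z-T_u)g=e_u$. We recover Godsil's formula
$$s_P=g_P(z\mathbf 1)=\frac{\mu(G-P,z)}{\mu(G,z)}.\tag{4}$$

Since $\sum_u\mu(G-u,z)=\mu'(G,z)$, it follows that
$$\sum_u\nu_u=\sum_{j=1}^n\delta_{\theta_j}.\tag{5}$$
Hence $\nu_u=\rho_G$ for a finite vertex-transitive graph. For an infinite vertex-transitive graph, $\rho_G$ is defined to be $\nu_u$.

By (4), the residue of $\mu(G-u,z)/\mu(G,z)$ at $\theta$ is $\nu_u(\{\theta\})$. It is positive exactly when $u$ is $\theta$-essential.

**Lemma 6 (Christoffel–Darboux identity).** *Let $G$ be finite, and let $x,y\in\mathbb C^V$ satisfy $\mu(x)\mu(y)\ne0$. Put*
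$$\Gamma_{ab}(x,y)=\sum_{P\in\mathcal P(a,b)}g_P(x)g_P(y).$$
*Then $\Gamma_{ab}=\Gamma_{ba}$, and for every vertex $a$,*
$$\sum_b(x_b-y_b)\Gamma_{ab}(x,y)=g_a(y)-g_a(x).\tag{6}$$

*Proof.* Symmetry follows by reversing paths. By (3),
$$\mu(x)\mu_a(y)-\mu_a(x)\mu(y)=(x_a-y_a)\mu_a(x)\mu_a(y)+\sum_{w\sim a}\big[\mu_a(x)\mu_{aw}(y)-\mu_{aw}(x)\mu_a(y)\big].$$
Each bracket is the left-hand side for the graph $G-a$ and the vertex $w$. By induction on the number of vertices, the left-hand side therefore equals
$$\sum_b(x_b-y_b)\sum_{P\in\mathcal P(a,b)}\mu_P(x)\mu_P(y).$$
Divide by $\mu(x)\mu(y)$. ∎

## 3. A positive semidefinite kernel

For any graph $G$ and any $z=\xi+i\eta$ with $\eta>0$, define
$$Q(u,v)=\sum_{P\in\mathcal P(u,v)}(\operatorname{Im}s_P)^2 .$$
Clearly $Q(u,v)\ge0$ and $Q(u,u)=\beta_u^2$.

**Proposition 7.** *Let $G$ be any graph of bounded degree, finite or infinite.*

*(i) The kernel $Q$ is symmetric and positive semidefinite.*

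*(ii) For every vertex $u$,*
$$\sum_vQ(u,v)=\int k_z^2\,d\nu_u\le\frac{\beta_u}{\eta}.$$

*(iii) For every vertex $u$,*
$$\sum_{v\sim u}\big(\beta_u\beta_v-Q(u,v)\big)\le\frac{\beta_u^2}{|s_u|^2}-\eta\beta_u .$$

*Proof.* **Part (ii).** The operator $T_u$ has real entries, so
$$-\operatorname{Im}s_P=(k_z(T_u)e_u)(P).\tag{7}$$
Thus $\sum_vQ(u,v)=\|k_z(T_u)e_u\|^2=\int k_z^2\,d\nu_u$. The inequality follows from $0<k_z\le1/\eta$.

**Part (i), for finite $G$.** Write $h_b=x_b-y_b$, $\partial_u=\partial/\partial x_u$ and $\partial'_v=\partial/\partial y_v$. Put $K_{uv}(x)=-\partial_vg_u(x)$. This is symmetric in $u$ and $v$, because $g_u=\partial_u\mu/\mu$.

Differentiating (6) with respect to $x_u$, and separately with respect to $y_v$, gives
$$\sum_bh_b\,\partial_u\Gamma_{ab}=K_{au}(x)-\Gamma_{au},\tag{8}$$
$$\sum_bh_b\,\partial'_v\Gamma_{ab}=\Gamma_{av}-K_{av}(y).\tag{9}$$
Setting $y=x$ in (8) gives the Heilmann–Lieb identity
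$$K_{uv}(x)=\sum_{P\in\mathcal P(u,v)}g_P(x)^2 .\tag{10}$$
Applying $\partial'_v$ to (8) gives
$$\sum_bh_b\,\partial_u\partial'_v\Gamma_{ab}=\partial_u\Gamma_{av}-\partial'_v\Gamma_{au}.$$
Multiply this by $h_a$ and sum over $a$. Since $\Gamma$ is symmetric, the two sums on the right are evaluated by (8) and (9). We obtain
$$\sum_{a,b}h_ah_b\,\partial_u\partial'_v\Gamma_{ab}=K_{uv}(x)+K_{uv}(y)-2\Gamma_{uv}(x,y).$$
By (10) and the definition of $\Gamma$, this is the identity
$$\sum_{a,b}h_ah_b\sum_{P\in\mathcal P(a,b)}(\partial_ug_P)(x)\,(\partial_vg_P)(y)=\sum_{P\in\mathcal P(u,v)}\big(g_P(x)-g_P(y)\big)^2 .$$

Take $x=z\mathbf 1$ and $y=\bar z\mathbf 1$, which is allowed because the roots of $\mu(G,\cdot)$ are real. Then $h_ah_b=-4\eta^2$, and the right-hand side is $-4Q(u,v)$ by (4). Each $g_P$ has real coefficients, so
$$Q(u,v)=\eta^2\sum_{P\in\mathcal P}(\partial_ug_P)(z\mathbf 1)\ \overline{(\partial_vg_P)(z\mathbf 1)} .$$
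Thus $Q$ is a Gram matrix with real entries, which proves (i).

**Part (iii), for finite $G$.** Evaluate all functions at $z\mathbf 1$. For $v\sim u$, put $r_v=\mu_{uv}/\mu_u$. By (3),
$$\sum_{v\sim u}r_v=z-\frac1{s_u},\qquad\text{so}\qquad-\sum_{v\sim u}\operatorname{Im}r_v=\frac{\beta_u}{|s_u|^2}-\eta .\tag{11}$$

Fix $v\sim u$, and choose $\kappa\in\mathbb C$ with $\kappa^2=K_{uv}$. We have $(\operatorname{Im}w)^2=\frac12(|w^2|-\operatorname{Re}w^2)$ for every $w\in\mathbb C$. So (10) and the triangle inequality give
$$(\operatorname{Im}\kappa)^2=\tfrac12\big(|K_{uv}|-\operatorname{Re}K_{uv}\big)\le Q(u,v).\tag{12}$$

By definition, $K_{uv}=g_ug_v-g_{uv}=s_u(s_v-r_v)$. With $c=\kappa/s_u$, this reads $r_v=s_v-c\kappa$. Moreover,
$$\operatorname{Im}(c\kappa)+\operatorname{Im}(\bar c\kappa)=2\operatorname{Re}c\,\operatorname{Im}\kappa,\qquad\operatorname{Im}(\bar c\kappa)=\operatorname{Im}(|c|^2s_u)=-|c|^2\beta_u .$$
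Therefore
$$-\operatorname{Im}r_v=\beta_v+|c|^2\beta_u+2\operatorname{Re}c\,\operatorname{Im}\kappa\ \ge\ \beta_v-\frac{(\operatorname{Im}\kappa)^2}{\beta_u},$$
where we completed the square in $\operatorname{Re}c$. Together with (12), this gives
$$\beta_u\beta_v-Q(u,v)\le-\beta_u\operatorname{Im}r_v.$$
Sum over $v\sim u$ and use (11).

**Infinite graphs.** Exhaust $G$ by finite induced subgraphs $G_m$. Their path trees at $u$ exhaust the path tree of $G$ at $u$. Their adjacency operators $T_u^{(m)}$, extended by zero, are uniformly bounded and converge strongly to $T_u$. By polynomial approximation, $F(T_u^{(m)})e_u\to F(T_u)e_u$ in $\ell^2$ for every continuous $F$.

Hence the values of $s_u$ and $\beta_u$ for $G_m$ converge to those for $G$. By (7), so do the values of $Q(u,v)$. Each instance of (i) or (iii) involves only finitely many vertices, so it passes to the limit. ∎

By part (i), there are unit vectors $\varphi_u$ in a real Hilbert space such that
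$$Q(u,v)=\beta_u\beta_v\langle\varphi_u,\varphi_v\rangle .\tag{13}$$

## 4. Separation of roots

*Proof of Theorem 1.* Take $z$ with real part $\theta_i$ and imaginary part $\eta>0$. List the roots with multiplicity and write $k_j=k_z(\theta_j)$, so that $k_i=1/\eta$. By (5) and Proposition 7(ii),
$$\sum_u\beta_u=\sum_jk_j\ge\frac1\eta,\qquad\sum_{u,v}Q(u,v)=\sum_jk_j^2 .$$

Sum Proposition 7(iii) over $u$. Using (13) and $\beta_u\le|s_u|$, we get
$$\sum_{\{u,v\}\in E}\beta_u\beta_v\|\varphi_u-\varphi_v\|^2=\sum_u\sum_{v\sim u}\big(\beta_u\beta_v-Q(u,v)\big)\le n-1 .$$
The corresponding sum over all unordered pairs is
$$\sum_{\{u,v\}\subseteq V}\beta_u\beta_v\|\varphi_u-\varphi_v\|^2=\Big(\sum_jk_j\Big)^2-\sum_jk_j^2\ \ge\ 2k_i\sum_{j\ne i}k_j=\sum_{j\ne i}\frac2{(\theta_i-\theta_j)^2+\eta^2}.$$
Apply the definition of $\gamma(\beta)$ to each coordinate of the map $u\mapsto\varphi_u$. This yields
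$$\sum_{j\ne i}\frac1{(\theta_i-\theta_j)^2+\eta^2}\le\frac{n-1}{2\gamma(\beta)} .\tag{14}$$

As $\eta\downarrow0$, we have $\eta\beta_u\to\nu_u(\{\theta_i\})=p_u>0$. The function $\gamma$ is continuous on positive weights and invariant under scaling. Hence $\gamma(\beta)\to\gamma(p)>0$. The left-hand side of (14) therefore stays bounded, so $\theta_i$ is simple. Letting $\eta\downarrow0$ gives the first assertion.

Now let $G$ be vertex-transitive. By (5), for every root the weights $p_u$ are equal and positive. If $f$ has mean zero, then $\sum_{\{u,v\}}(f(u)-f(v))^2=n\sum_uf(u)^2$. Thus $\gamma(p)=\lambda/n$, and
$$\sum_{j\ne i}\frac1{(\theta_i-\theta_j)^2}\le\frac{n(n-1)}{2\lambda}.$$
This gives the first inequality in (1).

The second is the standard bound $\lambda\ge\operatorname{diam}(G)^{-2}$, whose proof we recall. Let $f$ be a unit eigenvector for $\lambda$. Let $\ell(u,v)^2$ be the average of $(f(\sigma u)-f(\sigma v))^2$ over all automorphisms $\sigma$. Then $\ell$ is an invariant pseudometric, and
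$$\sum_{v\sim u}\ell(u,v)^2=\frac{2\lambda}n,\qquad\frac1n\sum_v\ell(u,v)^2=\frac2n .$$
By the first equation and the triangle inequality, $\ell(u,v)^2\le 2\lambda\operatorname{diam}(G)^2/n$ for all $u,v$. The second equation now gives the bound. ∎

This proof does not use the results of [KC], so it also gives a new proof of their Gallai lemma.

## 5. Regularity of the matching measure

In this section $G$ is connected and vertex-transitive, and $o$ is a fixed vertex. The quantities $s=s_u$ and $\beta=\beta_u$ do not depend on $u$. Put
$$q(u,v)=Q(u,v)/\beta^2=\langle\varphi_u,\varphi_v\rangle.$$
This kernel is automorphism-invariant and positive semidefinite. It takes values in $[0,1]$ and equals $1$ on the diagonal. Proposition 7 gives, for every $u$,
$$\sum_vq(u,v)\le\frac1{\eta\beta},\tag{15}$$
$$\sum_{v\sim u}(1-q(u,v))\le\frac1{|s|^2}\le\frac1{\beta^2}.\tag{16}$$

*Proof of Theorem 2.* For a bounded operator $X$ on $\ell^2(V)$ that commutes with all automorphisms, put $\tau(X)=X(o,o)$. For two such operators, the sum $\sum_vX(o,v)Y(v,o)$ converges absolutely by Cauchy–Schwarz. Unimodularity therefore gives $\tau(XY)=\tau(YX)$.

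By (15) and the Schur test, $q$ defines a bounded operator on $\ell^2(V)$. This operator is positive and commutes with all automorphisms, and the same holds for its square root $R$. Hence
$$\sum_{v\sim o}q(o,v)=\tau(AR^2)=\tau(RAR)=\langle AR\mathbf 1_o,R\mathbf 1_o\rangle\le\|A\|\,q(o,o)=\|A\| .$$
By (16), $D-\|A\|\le|s|^{-2}$. So for every $z$ in the upper half-plane,
$$\beta\le|s|\le(D-\|A\|)^{-1/2}.$$

For fixed $\eta$, the function $\xi\mapsto\beta/\pi$ is the density of the convolution of $\rho_G$ with the Cauchy distribution of scale $\eta$. These convolutions converge weakly to $\rho_G$ as $\eta\downarrow0$. Their densities are all at most $1/(\pi\sqrt{D-\|A\|})$, so $\rho_G$ has a density with the same bound. ∎

*Proof of Theorem 3.* Write $I=[\xi-\eta,\xi+\eta]$ and take $z=\xi+i\eta$. Since $k_z\ge1/(2\eta)$ on $I$,
$$\rho_G(I)\le2\eta\beta=|I|\beta .\tag{17}$$

Every term in (16) is nonnegative, so adjacent vertices satisfy $\|\varphi_u-\varphi_v\|\le\sqrt2/\beta$. If $v$ is within distance $\beta/2$ of $o$, the triangle inequality gives $\|\varphi_o-\varphi_v\|^2\le1/2$. Equivalently, $q(o,v)\ge3/4$. Since $q\ge0$, (15) gives
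$$\tfrac34\,B(\beta/2)\le\frac1{\eta\beta}.$$
Together with (17) and the monotonicity of $B$, this proves (2).

If $B(r)\ge cr^d$ for all $r$, then (2) gives
$$\rho_G(I)^{d+1}\le\frac{8}{3c}(2|I|)^d.$$
This proves part 2. It also proves part 1, because $B(r)\ge r$ in every infinite connected graph.

For part 3, suppose $B(r)\ge ce^{ar}$ with $a,c>0$, and put $t=\rho_G(I)/|I|$. Then (2) gives $te^{at/2}\le8/(3c|I|)$, so $t=O(\log(1/|I|))$. ∎

## 6. Perfect matchings

Let $G$ be connected and vertex-transitive, of degree $D$ and even order $n$. Let $\tilde\rho_G$ be the uniform distribution on the numbers $\theta_j/\sqrt D$. It is supported in $[-2,2]$.

The polynomial $\mu(G,z)$ is even and has simple roots, so $0$ is not a root. Since $\operatorname{pm}(G)=|\mu(G,0)|=\prod_j|\theta_j|$, we have
$$\frac{\log\operatorname{pm}(G)}n=\frac12\log D+\int\log|t|\,d\tilde\rho_G(t).\tag{18}$$
The next lemma controls the singularity of the logarithm uniformly in $n$ and $D$.

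**Lemma 8.** *For every such $G$ and every $0<t\le1$, we have $\tilde\rho_G([-t,t])\le4t^{2/5}$.*

*Proof.* Put $\eta=t\sqrt D$, $z=i\eta$ and $m=\rho_G([-\eta,\eta])$. We may assume $m>0$. Then $[-\eta,\eta]$ contains two distinct roots $\pm\theta$, so (1) gives $n^{-2}\le2\eta$.

Since $B(r)\ge\min(n,r)$, inequality (2) shows that either $m\le8/(3n)$ or $m^2\le32\eta/3$. In both cases,
$$m^2\le15\eta=15t\sqrt D .\tag{19}$$

If $\beta^2\le4/D$, then (17) gives $m\le2\eta\beta\le4t\le4t^{2/5}$.

If $\beta^2>4/D$, then (16) gives $\sum_{v\sim o}q(o,v)\ge3D/4$. By (15) and (17), it follows that $m\le2\eta\beta\le8/(3D)$. Combining this with (19),
$$m^5\le225\,t^2D\cdot\frac8{3D}=600\,t^2<4^5t^2 .\qquad∎$$

*Proof of Theorem 4.* Let $\sigma$ be a probability measure on $[-2,2]$ that satisfies the bound of Lemma 8. For $0<\varepsilon\le1$, Fubini's theorem gives
$$0\le\int\big(\log\max(|t|,\varepsilon)-\log|t|\big)\,d\sigma(t)=\int_0^\varepsilon\frac{\sigma([-t,t])}t\,dt\le10\,\varepsilon^{2/5}.$$
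The set of such measures is weakly closed, and $\log\max(|t|,\varepsilon)$ is continuous. Hence $\sigma\mapsto\int\log|t|\,d\sigma$ is weakly continuous on this set. By (18), it remains to identify the weak limits.

(a) The degree of $G_k$ eventually equals that of $G$. The $j$-th moment of the matching measure counts closed walks of length $j$ at the root of the path tree, so it depends only on the ball of radius $j$. Thus the moments converge, and $\rho_{G_k}\to\rho_G$ weakly. This proves (a).

(b) In the path tree of a $D$-regular graph, a vertex at depth $j$ has between $D-j$ and $D$ children. So for $D>j$, the $2j$-th moment of $\rho_G$ lies between $C_j(D-j)^j$ and $C_jD^j$, where $C_j$ is the $j$-th Catalan number. The odd moments vanish.

Along any sequence of graphs with $D\to\infty$, the measures $\tilde\rho_G$ therefore converge weakly to the semicircle law on $[-2,2]$. The integral of $\log|t|$ against this law is $-1/2$. By (18),
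$$\frac2n\log\operatorname{pm}(G)=\log D-1+o(1).$$
Since the sequence was arbitrary, the error term is uniform. ∎

## 7. The matching measure of $\mathbb Z^d$ has no gaps

This section does not use Proposition 7. The proof is an integrality argument in the spirit of gap-labelling theorems. It uses the fact that $\mathbb Z^d$ has good finite quotients of *every* large order.

*Proof of Theorem 5.* Write $\rho=\rho_{\mathbb Z^d}$. For large $n$, put $L=\lfloor n^{1/d}\rfloor$. Let $H_n$ be the Cayley graph of $\mathbb Z/n\mathbb Z$ with generators $\pm1,\pm L,\dots,\pm L^{d-1}$, and define
$$\pi:\mathbb Z^d\to\mathbb Z/n\mathbb Z,\qquad\pi(a)=\sum_{j=1}^da_jL^{j-1}.$$

Suppose that $\pi(a)=0$ and $\|a\|_1<L$. The integer $\sum_ja_jL^{j-1}$ has absolute value less than $L^d\le n$, so it is zero. Reducing repeatedly modulo $L$ gives $a=0$.

Thus, for $L\ge3$, the map $\pi$ is a graph covering of $H_n$. Moreover, a walk with fewer than $L$ steps is self-avoiding if and only if its image is. The path trees of $\mathbb Z^d$ and $H_n$ therefore agree to depth $L-1$. In particular, $\rho$ and $\rho_{H_n}$ have the same moments up to order $L$.

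Both measures are supported in $[-2d,2d]$. By Jackson's theorem, a fixed smooth function $F$ on this interval can be approximated uniformly by polynomials of degree at most $L$, with error $O_F(L^{-d-1})=o(1/n)$. Hence
$$\sum_{\theta:\ \mu(H_n,\theta)=0}F(\theta)=n\int F\,d\rho+o(1)\qquad(n\to\infty).\tag{20}$$

Suppose that the support of $\rho$ is not an interval. Then there are $a<b$ such that $\rho((a,b))=0$ and $\alpha:=\rho((-\infty,a])$ lies strictly between $0$ and $1$. Choose $a<a'<b'<b$.

First apply (20) to a smooth $F\ge0$ that is supported in $(a,b)$ and equals $1$ on $[a',b']$. This shows that, for large $n$, the polynomial $\mu(H_n,\cdot)$ has no root in $[a',b']$.

Next apply (20) to a smooth $F$ that equals $1$ on $(-\infty,a']$ and $0$ on $[b',\infty)$. For large $n$ the left-hand side is an integer, so $\operatorname{dist}(n\alpha,\mathbb Z)\to0$. It follows that
$$\operatorname{dist}(\alpha,\mathbb Z)\le\operatorname{dist}((n+1)\alpha,\mathbb Z)+\operatorname{dist}(n\alpha,\mathbb Z)\to0 .$$
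This contradicts $0<\alpha<1$. ∎
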